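\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks[2]

\title{On global optimality of BCC among two-site quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the body-centered cubic lattice is the unique minimizer of the squared-distance quantization energy among all periodic configurations of given density with at most two sites per period cell. Both the period lattice and the relative shift are arbitrary. This was previously known for Bravais lattices and for rectangular period cells. We deduce a quadratic stability estimate on the whole two-site class, with no smallness assumption. We also prove optimality of BCC in classes of layered and columnar configurations with arbitrarily many sites per period.
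\end{abstract}

\maketitle

\section{Introduction and main results}

A quantizer replaces each point of space by the nearest site of a discrete set, and its energy is the mean squared error of this replacement. We ask which periodic subsets of $\R^3$ have the least energy at a given density.

For a periodic set $X\subset\R^3$ with period cell $\Omega$, put
\[
 \E(X)=\frac1{|\Omega|}\int_\Omega\dist(x,X)^2\,dx .
\]
The body-centered cubic lattice (BCC)
$\Lambda=\Z^3\cup(\Z^3+(\frac12,\frac12,\frac12))$
has density $2$ and energy $19/128$. The three-dimensional form of Gersho's conjecture \cite{Gersho} predicts that every periodic set of density $\varrho$ satisfies
\begin{equation}\label{eq:gersho}
 \E(X)\geq\frac{19}{128}\Bigl(\frac2\varrho\Bigr)^{2/3}.
\end{equation}
The planar analogue is a theorem of Fejes T\'oth \cite{FT}. In space, \eqref{eq:gersho} is supported by computations \cite{DuWang}, and Choksi and Lu \cite{ChoksiLu} bounded the complexity of optimal cells. The conjecture itself is open.

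For lattices, \eqref{eq:gersho} is the theorem of Barnes and Sloane \cite{BS}. It was recently extended to exponents near $2$ by Bourne, Cagnetti and Roper \cite{BCR}, and to all exponents $p\geq1$ by Luo \cite{Luo}. Beyond lattices, Luo and Xie \cite{LX} proved that BCC is stable under small displacement differences and small strains, uniformly in the period. Ayd{\i}n and Iacobelli \cite{AI} independently proved local minimality for the continuum limit.

The closest earlier result is \cite[Theorem 1.5]{LX}. It gives \eqref{eq:gersho} for two sites in a rectangular period cell, where the squared distance separates into three functions of one variable. That class has five parameters up to similarity. The full two-site class has eight. It contains every lattice, the hexagonal close packing, the diamond structure, and all two-site deformations between them. The face-centered cubic and hexagonal close packings exceed the BCC energy by less than $0.3\%$. For sphere packing, the local optima in this class were enumerated by computer by Andreanov and Kallus \cite{AK}.

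Our main result settles the quantization problem for two sites.

\begin{theorem}[Global optimality for all two-site periods]\label{thm:main}
Let $L\subset\R^3$ be any lattice of covolume one, let $t\in\R^3$, and put $X=L\cup(L+t)$. Then
\[
 \E(X)\geq\frac{19}{128}.
\]
Equality holds if and only if $X$ is congruent to $\Lambda$.
\end{theorem}

In the equality case $L$ may be any sublattice of index two, so the period cell need not be rectangular. The theorem also allows us to remove the smallness hypothesis from the stability estimates of \cite{LX} in the two-site class.

\begin{theorem}[Stability without smallness]\label{thm:stability}
There is $c_*>0$ with the following property. After a rigid motion, every $X$ in Theorem~\ref{thm:main} can be written as
\begin{equation}\label{eq:representation}
 X=\exp(S)\Gamma\cup\bigl(\exp(S)(\Lambda\setminus\Gamma)+v\bigr),
\end{equation}
where $\Gamma\subset\Lambda$ has index two, $S$ is symmetric and trace-free, $v\in\R^3$, and
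\[
 \E(X)-\frac{19}{128}\geq c_*\bigl(|S|_F^2+|v|^2\bigr).
\]
\end{theorem}

The constant $c_*$ is obtained by compactness. We next allow any number of sites per period.

\begin{theorem}[Layers and columns]\label{thm:many}
A periodic set $X$ satisfies \eqref{eq:gersho} in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ is a union of translates of a planar lattice $M$, and the planes of any two translates are separated by at least half the longest side of a Delaunay triangle of $M$.
\item[(ii)] $X=\bigcup_i\{p_i\}\times(z_i+\tau\Z)$, where the distinct points $p_i\in\R^2$ are the vertices of a periodic triangulation in which $(p_i-p_l)\cdot(p_j-p_l)\geq\tau^2/4$ at every corner $p_l$ of every triangle $p_ip_jp_l$.
\end{enumerate}
\end{theorem}

BCC satisfies both hypotheses strictly, with its $(110)$ planes and its $[111]$ columns. The lateral shifts in (i) and the phases $z_i$ in (ii) are unrestricted, and the triangulation may have vertices of degree other than six. We do not prove \eqref{eq:gersho} in general. It remains open for arbitrary configurations with three or more sites per cell.

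We now describe the proof of Theorem~\ref{thm:main}. We view $X$ as a stack of translates of a planar sublattice $M\subset L$ of least area. Let $f$ be the squared distance to $M$. Every periodic function $g\leq f$ gives a lower bound for $\E(X)$ that is a sum over the gaps between layers. This bound requires no knowledge of the Voronoi cells of $X$. We choose $g$ by lowering $f$ near its maxima, so that the bound is exact for a comparison lattice. A polynomial inequality then controls all lateral shifts at once. The configurations of low energy are thereby compared with lattices, and the Barnes--Sloane theorem applies. For the others we obtain strict inequality from a slice-by-slice version of Zador's sphere bound \cite{Zador} and from six explicit cubic polynomials.

The plan of first centering the shift and then optimizing the lattice comes from \cite[Section 5]{LX}. Our slicing inequality is a weighted one-dimensional counterpart of the extremal property of Delaunay triangulations in \cite{EGMN}. The use of Jensen's inequality in Theorem~\ref{thm:many} follows Fejes T\'oth's method.

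Section~\ref{sec:layers} proves the slicing inequality and constructs the functions $g$. Section~\ref{sec:shift} treats the lateral shifts. Section~\ref{sec:global} proves Theorem~\ref{thm:main}, and Section~\ref{sec:further} proves Theorems~\ref{thm:stability} and~\ref{thm:many}. The appendix contains the elementary polynomial estimates.

\section{Layer geometry and the slicing inequality}\label{sec:layers}

In this section we bound the energy of a stack of planar lattices by a sum over its gaps. Let $M\subset\R^2$ be a lattice of covolume one. For $M$-periodic $g$, write $\av g$ for its mean and put
\[
 g_s=g(\cdot-s),\qquad m_g(s)=3\av{(g-g_s)^2},\qquad
 f=\dist(\cdot,M)^2,\qquad m=m_f .
\]

\begin{proposition}[Slicing inequality]\label{prop:slice}
Let $X=\bigcup_{k\in\Z}(M+t_k)\times\{z_k\}$, and suppose that the steps $s_k=t_{k+1}-t_k$ and $h_k=z_{k+1}-z_k>0$ have period $N$. For every continuous $M$-periodic function $g\leq f$,
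\begin{equation}\label{eq:slice}
 12\,\E(X)\sum_{k=1}^Nh_k\geq
 \sum_{k=1}^N\Bigl(h_k^3+12h_k\av g-\frac{m_g(s_k)}{h_k}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $p\in\R^2$ and consider the parabolas $\pi_k(z)=g_k+(z-z_k)^2$, where $g_k=g(p-t_k)$. Then
\begin{equation}\label{eq:envelope}
 \dist((p,z),X)^2\geq\min_k\pi_k(z).
\end{equation}
Let $\zeta_k$ be the unique zero of the increasing function $\min_{j\leq k}\pi_j-\min_{j>k}\pi_j$. The sequence $\zeta_k$ is nondecreasing, and $\pi_k$ is minimal on $[\zeta_{k-1},\zeta_k]$. The region $\zeta_0(p)\leq z\leq\zeta_N(p)$ over $\R^2/M$ is a period cell.

Split the integral of $\pi_k$ at $z_k$, using signed integrals, and collect the two terms belonging to each gap. With $\zeta_k=(z_k+z_{k+1})/2+u$, their sum is
\[
 \int_{z_k}^{\zeta_k}\pi_k+\int_{\zeta_k}^{z_{k+1}}\pi_{k+1}
 =\frac{h_k^3}{12}+h_k\frac{g_k+g_{k+1}}2+h_ku^2-(g_{k+1}-g_k)u .
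\]
The last two terms sum to at least $-(g_{k+1}-g_k)^2/(4h_k)$. Integration in $p$ gives \eqref{eq:slice}.
\end{proof}

The proof shows that \eqref{eq:slice} is an equality if \eqref{eq:envelope} is an equality and the crossing points
\begin{equation}\label{eq:crossing}
 \frac{z_k+z_{k+1}}2+\frac{g_{k+1}-g_k}{2h_k}
\end{equation}
are nondecreasing in $k$ for every $p$.

By Selling reduction \cite{CS}, $M$ has a basis $v_1,v_2$ with
\[
 |v_1|^2=a+c,\quad |v_2|^2=b+c,\quad v_1\cdot v_2=-c,\qquad
 a\geq b\geq c\geq0,\quad ab+bc+ca=1 .
\]
The Delaunay triangles are nonobtuse, with squared sides $a+b$, $a+c$, $b+c$. The point $w=(v_1+v_2)/2$ is the midpoint of a longest side. Put
\[
 W=m(w),\qquad r(s)=\dist(s,w+M)^2,\qquad \psi(d)=2d^3(d+2c).
\]
Let $M_{s,h}$ be the lattice generated by $M\times\{0\}$ and $(s,h)$.

\begin{lemma}[Truncation]\label{lem:tent}
For $0\leq d\leq b/2$, put $\vartheta=(f-f_w-\frac{a+b}4+d)_+$ and $g=f-\vartheta$. Then $12\av g=12\av f-\psi'(d)$, and
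\begin{equation}\label{eq:tent}
 m_g(s)\leq m(s)-\psi(d)-\psi'(d)\Bigl(\frac{a+b}4-d-r(s)\Bigr)
\end{equation}
for every $s$, with equality at $s=w$.
\end{lemma}

\begin{proof}
Write $p=w+\sigma$ with $\sigma$ in the Voronoi cell of $M$, and put $U=\sigma\cdot v_1$, $V=\sigma\cdot v_2$. These coordinates preserve area. In them the cell is given by $2|U|\leq a+c$, $2|V|\leq b+c$, $2|U+V|\leq a+b$. The sites $0,v_1,v_2,v_1+v_2$ give
\[
 f(p)-f_w(p)\leq\frac{a+b}4-\max\{|U+V|,\,|U-V|-c\}.
\]
Equality holds on their convex hull, which consists of two nonobtuse Delaunay triangles and is given by $|(b+c)U+cV|\leq\frac12$, $|cU+(a+c)V|\leq\frac12$.

The region $|U+V|\leq d$, $|U-V|\leq d+c$ has vertices $\pm(d+\frac c2,-\frac c2)$ and $\pm(-\frac c2,d+\frac c2)$. For $d\leq b/2$ they lie in both the cell and the convex hull. Hence $\{f-f_w\geq\frac{a+b}4-d\}$ has area $2d(d+c)$ in $\R^2/M$. Integrating in $d$ gives
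\[
 12\av\vartheta=\psi'(d),\qquad 6\av{\vartheta^2}=\psi(d).
\]

Since $f(p)-|p|^2$ is concave and $2w\in M$, we have $f_s+f_{-s}\leq2f_w+2r(s)$. Also $\av{(\vartheta-\vartheta_s)^2}\leq2\av{\vartheta^2}$, because $\vartheta\geq0$. Therefore
\begin{align*}
 m_g(s)&=m(s)-6\av{\vartheta(2f-f_s-f_{-s})}+3\av{(\vartheta-\vartheta_s)^2}\\
 &\leq m(s)-12\av{\vartheta(f-f_w-r(s))}+6\av{\vartheta^2}.
\end{align*}
On $\{\vartheta>0\}$ we have $f-f_w=\vartheta+\frac{a+b}4-d$, which gives \eqref{eq:tent}. At $s=w$ both inequalities are equalities, since $\vartheta\vartheta_w=0$.
\end{proof}

\begin{lemma}[Comparison lattices]\label{lem:lattices}
If $h^2\geq(a+b)/4$, then for every $s$,
\begin{equation}\label{eq:thick}
 12\,\E(M_{s,h})=h^2+12\av f-\frac{m(s)}{h^2}.
\end{equation}
If $d=(\frac{a+b}4-h^2)_+\leq b/2$, then
\begin{equation}\label{eq:centered}
 12\,\E(M_{w,h})=h^2+12\av f-\frac{W-\psi(d)}{h^2}.
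\end{equation}
\end{lemma}

\begin{proof}
Let $o$ be the midpoint of points of $M$ nearest to $p-s$ and $p+s$. Then $f(p-s)+f(p+s)\geq2|p-o|^2$. The point $o$ is also the midpoint of two points of $M$ at squared distance at most $a+b$, so $f(p)\leq|p-o|^2+(a+b)/4$. Thus $2f-f_s-f_{-s}\leq(a+b)/2$. For $h^2\geq(a+b)/4$ and $g=f$, the points \eqref{eq:crossing} are therefore nondecreasing. This proves \eqref{eq:thick}, and also \eqref{eq:centered} for $d=0$.

For $d>0$, the function in Lemma~\ref{lem:tent} is $g=\min\{f,f_w+h^2\}$. The parabola $f_w+h^2+z^2$ is the average of the parabolas $f_w+(z\pm h)^2$ of the two adjacent layers. Hence \eqref{eq:envelope} is an equality. Moreover $|g-g_w|\leq h^2$, so each crossing point lies in its own gap. Thus \eqref{eq:slice} is an equality, and Lemma~\ref{lem:tent} gives \eqref{eq:centered}.
\end{proof}

\section{Control of the lateral shifts}\label{sec:shift}

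We now show that $m$ is largest at $w$, up to an explicit error that occurs only for $c>b/2$. The estimate includes a quadratic gain, which will absorb the term $r(s)$ in \eqref{eq:tent}.

\begin{proposition}[Shift estimate]\label{prop:shift}
Put $\kappa=(b-c)/4$ and $\epsilon=(b+c)(2c-b)_+/64$. For every $s\in\R^2$,
\begin{equation}\label{eq:shift}
 m(s)+\kappa\,r(s)\leq W+\epsilon .
\end{equation}
\end{proposition}

We use two results of Barnes and Sloane \cite{BS}. First, every lattice satisfies \eqref{eq:gersho}, with equality only if it is similar to $\Lambda$. Second, suppose that $u_0,\dots,u_3$ sum to zero and generate a lattice $L'$, and that $\rho_{ij}=-u_i\cdot u_j\geq0$ for $i\neq j$. Then
\begin{equation}\label{eq:BS}
 12\,\E(L')=\sum_{i<j}\rho_{ij}+\frac{2S_2+S_3}{(\operatorname{covol}L')^2}.
\end{equation}
Here $S_2$ is the sum of the three products of type $\rho_{01}\rho_{02}\rho_{13}\rho_{23}$, and $S_3$ is the sum of the four terms of type $\rho_{01}\rho_{02}\rho_{03}(\rho_{12}+\rho_{13}+\rho_{23})$.

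Let $(i,j,l)$ be a permutation of $(a,b,c)$. From $v_1,v_2,-v_1-v_2$ choose $u_2,u_3$ with $|u_2|^2=i+l$ and $|u_3|^2=j+l$. Let $\Pi_{ij}$ be the set of points
\[
 s=\frac{u_2+u_3}2+\sigma,\qquad
 \sigma\cdot u_2=\frac{i\alpha}2,\quad \sigma\cdot u_3=\frac{j\beta}2,\quad |\alpha|,|\beta|\leq1 .
\]
The vertices of this parallelogram are the endpoints of a Delaunay edge and the orthocenters of the two adjacent triangles. A nonobtuse triangle contains its orthocenter, so $\Pi_{ab}$, $\Pi_{ac}$ and $\Pi_{bc}$ cover $\R^2/M$.

\begin{lemma}[Exact shift polynomial]\label{lem:m}
Put $\gamma=abc$. Then $12\av f=a+b+c+\gamma$. On $\Pi_{ij}$,
\begin{equation}\label{eq:m}
 m(s)=\delta^2+\gamma q-\frac{i^2j^2}8(1-\alpha^2)(1-\beta^2),
\end{equation}
where
\[
 q=\frac\gamma4(\alpha-\beta)^2,\qquad
 \delta=\frac{i+j}4-|\sigma|^2=\frac{i(1-\alpha^2)+j(1-\beta^2)}4+q .
\]
At the center of $\Pi_{ij}$ the value is $(i^2+j^2)/16+\gamma(i+j)/8$. In particular,
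\begin{equation}\label{eq:W}
 W=\frac{(a+b)^2}{16}-\frac{a^2b^2}8=\frac{a^2+b^2}{16}+\frac{\gamma(a+b)}8 .
\end{equation}
\end{lemma}

\begin{proof}
Inverting the Gram matrix gives $4|\sigma|^2=(i-\gamma)\alpha^2+(j-\gamma)\beta^2+2\gamma\alpha\beta$, so the two expressions for $\delta$ agree. For $M_{s,h}$ take $u_0=(s-u_2-u_3,h)$ and $u_1=(-s,-h)$. Then
\[
 \rho_{01}=h^2-\delta,\quad \rho_{23}=l,\quad
 \rho_{02},\rho_{12}=\frac{i(1\mp\alpha)}2,\quad
 \rho_{03},\rho_{13}=\frac{j(1\mp\beta)}2 .
\]
These are nonnegative for large $h$. Substitution gives
\[
 2S_2+S_3=(h^2-\delta)(\gamma+\delta)+\gamma(\delta-q)+\frac{i^2j^2}8(1-\alpha^2)(1-\beta^2).
\]
Compare the powers of $h$ in \eqref{eq:BS} and \eqref{eq:thick}. For the central value use $i^2j^2=ij-\gamma(i+j)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
On $\Pi_{ab}$ we have $r(s)\leq|\sigma|^2$. On $\Pi_{ic}$ we have $w\equiv u_2/2$ modulo $M$, and hence
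\[
 r(s)\leq\min_\pm|\sigma\pm u_3/2|^2=|\sigma|^2+\frac{l+c}4-\frac c2|\beta| .
\]
Put $\iota=0$ on $\Pi_{ab}$ and $\iota=1$ on the other two parallelograms. In all cases $m+\kappa r\leq T$, where
\[
 T=\delta^2-\kappa\delta+\gamma q-\frac{i^2j^2}8(1-\alpha^2)(1-\beta^2)
 +\kappa\Bigl(\frac{a+b}4+\iota\,\frac c2(1-\beta^2)\Bigr).
\]
If $\delta\leq\kappa$, then $0\leq q\leq\delta\leq\kappa$, and
\[
 T\leq\kappa\gamma+\kappa\,\frac{a+b+2c}4\leq\frac{b\gamma}4+\frac{ab+b^2}{16}\leq W .
\]

Suppose that $\delta>\kappa$. Then $T$ increases with $q$, where $\delta$ is regarded as a function of $q$. Put $\mu=ab\in[\frac13,1]$, so that $1-\mu=c(a+b)$, and define $i'$ by $\{i,i'\}=\{a,b\}$. The Cauchy--Schwarz inequality gives
\[
 q\leq\bar q:=\frac{1-\mu}4(i\alpha^2+i'\beta^2).
\]
Let $\bar T$ be $T$ with $q$ replaced by $\bar q$. It is convex in each of $\alpha^2$ and $\beta^2$ separately. We need only examine the corners $\alpha^2,\beta^2\in\{0,1\}$.

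On $\Pi_{ab}$, put $r_1=\mu a\alpha^2/4$, $r_2=\mu b\beta^2/4$ and $\kappa_1=\kappa+c(1-\mu)$. Expansion gives
\[
 \bar T-W=r_1\Bigl(r_1-\frac a2+\kappa_1\Bigr)+r_2\Bigl(r_2-\frac b2+\kappa_1\Bigr)-\frac{2(1-\mu)}\mu r_1r_2 .
\]
Set
\[
 \chi=\frac{\mu b}4-\frac b2+\kappa_1=(1-\mu)\Bigl(c-\frac b4\Bigr)-\frac c4\leq\frac c4 .
\]
At $(\alpha^2,\beta^2)=(0,0),(0,1),(1,0),(1,1)$, the difference $\bar T-W$ is at most
\[
 0,\qquad \frac{\mu b}4\chi,\qquad
 \frac{\mu a}4\Bigl(\chi-\frac{a-b}4\Bigr),\qquad
 \frac{\mu b}4\chi+\frac{\mu a}4\Bigl(\chi-\frac{b(1-\mu)}2\Bigr),
\]
respectively. Since $\chi\leq a/4$ and $b(a+b)\geq1/2$, all four numbers are at most $\mu b\chi_+/4$.

On $\Pi_{ic}$, the two corners with $\beta^2=1$ give the same values as corners of $\Pi_{ab}$. At $(1,0)$, compare with the corner of $\Pi_{ab}$ having the same $\bar q$. Its value exceeds the present one by
\[
 \frac{i'-c}4\Bigl(\frac{i'+c}4+2\bar q-\kappa\Bigr)-\frac{\kappa c}2\geq0 .
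\]
At $(0,0)$, Lemma~\ref{lem:m} gives
\[
 W-\bar T=\frac{(i')^2-c^2}{16}+\frac{\gamma(i'-c)}8-\kappa\,\frac{i'+c}4\geq0 .
\]

It remains to show that $\mu b\chi_+/4\leq\epsilon$. We have
\[
 4\chi=c\bigl[(2c-b)(a+2b)-(a-b)(b-c)\bigr],
\]
so $\chi\leq0$ if $2c\leq b$. Otherwise put $e=c/(b+c)\in(\frac13,\frac12]$. The function $(1+2z)/(1+ez)^2$ increases on $[0,1]$, and $(b+c)(a+be)=1$. Hence
\[
 \frac{ab^2c(a+2b)}{b+c}=e(1-e)^2\frac{a(a+2b)}{(a+be)^2}
 \leq\frac{3e(1-e)^2}{(1+e)^2}\leq\frac14 .
\]
This is the required bound.
\end{proof}

\section{Global optimality for arbitrary two-site periods}\label{sec:global}

We now prove Theorem~\ref{thm:main}. Let $\ell^*$ be a shortest nonzero vector of the dual lattice $L^*$, and put $M=L\cap(\ell^*)^\perp$. Rescale so that $M$ has covolume one. The covolume of $L$ is then $H=1/|\ell^*|$, and we must prove
\begin{equation}\label{eq:goal}
 12\,\E(X)\geq\frac{57}{32}H^{2/3}.
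\end{equation}
The set $X$ is a stack of translates of $M$ with alternating steps $(s,h)$ and $(s',h')$, where $h+h'=H$. We may assume that $0\leq h\leq h'$. Put
\begin{gather*}
 P=hh',\qquad n=b+c,\qquad x=\frac{4P}{H^2},\qquad y=nH^2,\\
 \bar r=\frac{h'r(s)+h\,r(s')}H,\qquad \bar m=\frac{h'm(s)+h\,m(s')}H .
\end{gather*}
The following three propositions cover all cases.

\begin{proposition}[Unequal gaps]\label{prop:unequal}
If $x\leq3/4$, then \eqref{eq:goal} is strict.
\end{proposition}

\begin{proposition}[Wide spacing]\label{prop:wide}
If $x\geq3/4$ and $y\geq1$, then \eqref{eq:goal} holds. Equality forces $X$ to be similar to $\Lambda$.
\end{proposition}

\begin{proposition}[Narrow spacing]\label{prop:narrow}
If $x\geq3/4$ and $y<1$, then \eqref{eq:goal} is strict.
\end{proposition}

We first record the consequences of the choice of $\ell^*$.

\begin{lemma}\label{lem:reduction}
One has $H^2\geq2^{-1/2}$ and $y\geq3/4$. If $h>0$, then $\bar r/P\geq1/y-1$.
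\end{lemma}

\begin{proof}
Hermite's constant in dimension three is $2^{1/3}$ \cite{Cassels}. Thus $H^{-2}\leq2^{1/3}H^{-2/3}$, which is the first assertion.

The lattice $M^*$ is a rotated copy of $M$, so it contains a vector $\eta$ with $|\eta|^2=n$. Write $s\equiv w+\sigma$ and $s'\equiv w+\sigma'$ modulo $M$, with $|\sigma|^2=r(s)$ and $|\sigma'|^2=r(s')$. Then $L$ is generated by $M$ and $(\sigma+\sigma',H)$. For every integer $k$, the vector $(\eta,(k-\eta\cdot(\sigma+\sigma'))/H)$ lies in $L^*$. Its length is at least $1/H$, so
\[
 y+\bigl(k-\eta\cdot(\sigma+\sigma')\bigr)^2\geq1 .
\]
The best choice of $k$ gives $y\geq3/4$. The choice $k=0$ and the Cauchy--Schwarz inequality $|\sigma+\sigma'|^2\leq H^2\bar r/P$ give $y(1+\bar r/P)\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unequal}]
Here $\xi=h/H\in[0,\frac14]$. Measure the height $z$ from the middle of the short gap, and put $\tau_k=(z-z_k)^2$. A disc of squared radius $u$ has area $\pi u$, so $\av{(u-f)_+}\leq\pi u_+^2/2$. For every real $\phi$, the mean of $\dist(\cdot,X)^2$ on the slice at height $z$ is therefore at least
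\begin{equation}\label{eq:disc}
 \phi-\frac\pi2\sum_k(\phi-\tau_k)_+^2 .
\end{equation}
This bound depends only on the heights of the layers, so it suffices to average it over $0\leq z\leq H/2$.

Put $\phi_0=z^2+h^2/4+1/(2\pi)$. For the layers at $H\mp h/2$, the numbers $(\phi_0-\tau_k)_+$ are
\[
 A_\pm=\Bigl(\frac1{2\pi}\pm\frac{hH}2-(2H\mp h)\Bigl(\frac H2-z\Bigr)\Bigr)_+,\qquad A_+\geq A_- .
\]
Apart from these and the layers at $\pm h/2$, all layers have $\tau_k\geq\phi_0$, because $H(H-h)>1/(2\pi)$. Take $\phi=\phi_0-A_+/3$, and replace $(\phi-\tau_k)_+^2$ by $(\phi-\tau_k)^2$ for the layers at $\pm h/2$. Then \eqref{eq:disc} is at least
\[
 z^2+\frac{h^2}4+\frac1{4\pi}-\pi h^2z^2-\frac\pi3(A_+^2+A_-^2).
\]

Put $Q=\pi H^2$, so that $Q>2.2$ by Lemma~\ref{lem:reduction}. For $Q\leq4$ we have $\xi Q\leq1$, and averaging gives
\begin{equation}\label{eq:crude}
 \pi\E(X)\geq\frac14+\frac Q{12}+\xi^2\Bigl(\frac Q4-\frac{Q^2}{12}\Bigr)
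 -\frac{4+(12Q^2+6Q)\xi^2+2Q^3\xi^4}{36Q(4-\xi^2)} .
\end{equation}
The right side is concave in $Q$ and concave in $\xi^2$. At $\xi=0$ and $\xi=\frac14$, respectively, it exceeds $0.4207$ and $0.4151$ for $Q=2.2$, and $0.5763$ and $0.5307$ for $Q=4$. The required lower bound for $\pi\E(X)$ is the concave function $\frac{19}{128}\pi^{2/3}Q^{1/3}$. Its tangent at $Q=2.2$ is less than $0.4142$ at $Q=2.2$, and less than $0.5271$ at $Q=4$. This proves the claim for $Q\leq4$.

For $Q>4$, compress $X$ vertically until $Q=4$; the bound \eqref{eq:crude} applies to the compressed set. The mean squared vertical distance to the layers is $H^2(\xi^3+(1-\xi)^3)/12\geq7H^2/192$. Undoing the compression therefore gives
\[
 \pi\E(X)\geq0.53+\frac7{192}(Q-4)>0.363+0.0363\,Q .
\]
The last line lies above the tangent to $\frac{19}{128}\pi^{2/3}Q^{1/3}$ at $Q=5$.
\end{proof}

From now on $x\geq3/4$. Take a convex combination, with weight $\lambda\in[0,1]$, of \eqref{eq:slice} for $g=f$ and for the function in Lemma~\ref{lem:tent}. By Proposition~\ref{prop:shift},
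\begin{equation}\label{eq:master}
 \begin{gathered}
 12\,\E(X)\geq H^2-3P+12\av f-\lambda\psi'(d)
 +\bigl(\kappa-\lambda\psi'(d)\bigr)\frac{\bar r}P-\frac AP,\\
 A=W+\epsilon-\lambda\psi(d)-\lambda\psi'(d)\Bigl(\frac{a+b}4-d\Bigr).
 \end{gathered}
\end{equation}

We describe the shape of $M$ by
\[
 \nu=n^2,\qquad e=\frac cn\in[0,\tfrac12],\qquad \bar e=1-e,\qquad
 \varphi=\bar e^3(1+3e),\qquad \omega=3(1-2e).
\]
Note that $\nu(1-e^2)=b^2+2bc\leq1$, so $\nu\leq4/3$. Put $d_1=b^2/(4n)$, so that $\frac{a+b}4-d_1=\frac1{4n}$. Substituting $a=1/n-ne\bar e$, $b=n\bar e$ and $c=ne$ gives
\begin{equation}\label{eq:shape}
 \begin{aligned}
 12n\av f&=1+\nu-\nu^2e^2\bar e^2,&
 n\kappa&=\tfrac1{12}\omega\nu,\\
 16\nu W&=1+\nu^2\varphi-2\nu^3e^2\bar e^4,&
 16\nu\epsilon&=\tfrac14\nu^2(3e-1)_+,\\
 16\nu\bigl(W-\psi(d_1)\bigr)&=1+\nu^2\varphi-\tfrac18\nu^3(1-e^2)^4,\quad&
 n\psi'(d_1)&=\tfrac18\nu^2\bar e^4(1+4e+e^2).
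 \end{aligned}
\end{equation}
Write $C=\frac{57}{32}\nu^{1/3}$. Then \eqref{eq:goal} reads $12n\E(X)\geq Cy^{1/3}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Shape estimates]\label{lem:shape}
\begin{enumerate}
\item[(a)] $16\nu(W+\epsilon)<9/4$ and $4\nu(W-\psi(d_1))-n\kappa\geq C/9$.
\item[(b)] If $e\leq1/3$, then $\psi'(d_1)<\kappa$.
\item[(c)] If $e>1/3$, then $0.06\,\omega\nu^2\leq\min\{n\psi'(d_1),n\kappa\}$.
\item[(d)] If $e>1/3$ and $1\leq y\leq3/2$, then
\[
 \frac y4+12n\av f-\frac{4\nu(W+\epsilon)}y>Cy^{1/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
Put $P_0=H^2/4\geq1/(4n)$. Since $P\geq\frac34P_0$, Lemma~\ref{lem:shape}(a) gives $W+\epsilon<3PP_0$. For every $A\leq W+\epsilon$ it follows that
\begin{equation}\label{eq:heights}
 \Bigl(3P_0+\frac A{P_0}\Bigr)-\Bigl(3P+\frac AP\Bigr)=(P_0-P)\Bigl(3-\frac A{PP_0}\Bigr)\geq0,
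\end{equation}
with equality only if $h=h'$.

Suppose first that $e\leq1/3$, so that $\epsilon=0$. In \eqref{eq:master} take $\lambda=1$ and $d=(\frac{a+b}4-P_0)_+\leq d_1$. By Lemma~\ref{lem:shape}(b), the coefficient of $\bar r$ is positive. Equations \eqref{eq:heights} and \eqref{eq:centered} give
\[
 \E(X)\geq\E(M_{w,H/2}).
\]
Equality requires $h=h'$ and $\bar r=0$, and then $X$ is a translate of $M_{w,H/2}$. The Barnes--Sloane theorem gives both assertions in this case.

Suppose next that $e>1/3$. We apply \eqref{eq:slice} with $g=f$, and then \eqref{eq:heights} with $A=\bar m$. This gives
\[
 12\,\E(X)\geq P_0+12\av f-\frac{\bar m}{P_0}.
\]
If $H^2<a+b$, then $y<n(a+b)=1+\nu\bar e^2\leq3/2$, and Lemma~\ref{lem:shape}(d) gives strict inequality in \eqref{eq:goal}. If $H^2\geq a+b$, then \eqref{eq:thick} gives
\[
 \E(X)\geq\frac{h'}H\,\E(M_{s,H/2})+\frac hH\,\E(M_{s',H/2}),
\]
and \eqref{eq:goal} follows from the Barnes--Sloane theorem.

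Equality in the last case would make $M$ a lattice plane of a BCC lattice, with squared spacing $P_0\geq(a+b)/4>1/4$. The plane of $\Lambda$ orthogonal to a primitive vector $k\in\Lambda^*$ has ratio $2|k|^{-3}$ of squared spacing to area. This exceeds $1/4$ only for $|k|^2=2$. These are the $(110)$ planes, for which $a=b=2c$ and $e=1/3$. Thus equality is impossible.
\end{proof}

For $y<1$ we take $d=d_1$ in \eqref{eq:master}. If $e\leq1/3$, let $\lambda=1$. If $e>1/3$, choose $\lambda\in[0,1]$ so that $n\lambda\psi'(d_1)=0.06\,\omega\nu^2$, as Lemma~\ref{lem:shape}(c) permits. Put
\[
 J=n\lambda\psi'(d_1),\qquad K=n\kappa,\qquad Z=4\nu\bigl(W+\epsilon-\lambda\psi(d_1)\bigr).
\]
In both cases $0\leq J\leq K$. Using $P=xy/(4n)$ and Lemma~\ref{lem:reduction}, we obtain $12n\E(X)\geq B(x,y)$, where
\begin{equation}\label{eq:B}
 B(x,y)=\Bigl(1-\frac{3x}4\Bigr)y+12n\av f-K-\frac1y\Bigl(\frac{Z-J}x+J-K\Bigr).
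\end{equation}
The following estimate is also proved in Appendix~\ref{app}.

\begin{lemma}[Extreme spacing]\label{lem:corners}
Both $B(1,\frac34)$ and $B(\frac34,\frac34)$ are greater than $C(3/4)^{1/3}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:narrow}]
Consider $F=B(x,y)-Cy^{1/3}$ on the square $[\frac34,1]^2$. By Lemma~\ref{lem:shape}(a), $Z-J\geq Z-K\geq C/9$. Hence $F$ is concave in $x$, and
\[
 \partial_y^2F\leq-\frac{2(Z-K)}{y^3}+\frac{2C}{9y^{5/3}}\leq0 .
\]
If $e\leq1/3$, then \eqref{eq:centered} shows that $B(1,1)=12n\E(M_{w,1/(2\sqrt n)})$. Thus $F(1,1)\geq0$ by the Barnes--Sloane theorem. If $e>1/3$, the same inequality follows from Lemma~\ref{lem:shape}(d). Since $Z<9/16$,
\[
 F(\tfrac34,1)-F(1,1)=\frac3{16}-\frac{Z-J}3>0 .
\]
The two corners with $y=3/4$ are strictly positive by Lemma~\ref{lem:corners}. Separate concavity gives $F>0$ whenever $y<1$.
\end{proof}

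\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:unequal}--\ref{prop:narrow} give \eqref{eq:goal}, with equality only for sets similar to $\Lambda$. Rescaling $L$ to covolume one gives the theorem.
\end{proof}

\section{Global stability and configurations with many sites}\label{sec:further}

We first combine Theorem~\ref{thm:main} with the local estimate of Luo and Xie. For periods of index two, \cite[Theorem 1.4]{LX} implies that a set of the form \eqref{eq:representation} with $|S|_F+|v|$ sufficiently small satisfies
\begin{equation}\label{eq:local}
 \E(X)-\frac{19}{128}\geq\frac1{384}\bigl(|S|_F^2+|v|^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\Delta(X)$ be the minimum of $|S|_F^2+|v|^2$ over all representations \eqref{eq:representation} of sets congruent to $X$. Let $H$ be the reciprocal of the minimum length in $L^*$. The set $X$ lies in two families of parallel planes, each of spacing $H$, so $\E(X)\geq H^2/48$.

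By reduction theory and the transference theorem \cite{Cassels}, $L$ has a basis matrix $G$ with $\det G=1$ and $\|G\|\leq C_1H$. Here the constants $C_j$ are universal. Take $\Gamma=\Z^3$, use the polar decomposition of $G$, and reduce $t$ modulo $L$. This gives
\[
 \Delta(X)\leq C_2\|G\|^2\leq C_3\,\E(X).
\]

If the theorem fails, there are sets $X_j$ with $(\E(X_j)-19/128)/\Delta(X_j)\to0$. The preceding bound forces $\E(X_j)\to19/128$. Hence the bases and reduced shifts converge along a subsequence. By continuity and Theorem~\ref{thm:main}, the limit is congruent to $\Lambda$, and its period lattice has index two. Thus $\Delta(X_j)\to0$ along this subsequence, which contradicts \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For (i), normalize $M$ to covolume one. The hypothesis is $h_k^2\geq(a+b)/4$. Proposition~\ref{prop:slice} with $g=f$, equation \eqref{eq:thick} and the Barnes--Sloane theorem give
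\[
 \E(X)\sum_kh_k\geq\sum_kh_k\,\E(M_{s_k,h_k})\geq\frac{19}{128}\,2^{2/3}\sum_kh_k^{5/3}.
\]
The mean gap is $1/\varrho$, so Jensen's inequality gives \eqref{eq:gersho}.

For (ii), fix a height $z$. The squared distance to the $i$th column is $\pi_i(p)=|p-p_i|^2+\omega_i$, where $0\leq\omega_i\leq\tau^2/4$. For a triangle $\Delta=p_ip_jp_l$, let $o_\Delta$ be the point where $\pi_i=\pi_j=\pi_l$. All triangles are acute, so the foot of the altitude from $p_l$ is $(1-\theta)p_i+\theta p_j$ with $0<\theta<1$. The affine function $\pi_l-(1-\theta)\pi_i-\theta\pi_j$ vanishes at $o_\Delta$ and decreases in the direction from the line $p_ip_j$ toward $p_l$. On that line it equals
\[
 (p_i-p_l)\cdot(p_j-p_l)+\omega_l-(1-\theta)\omega_i-\theta\omega_j\geq0 .
\]
Applying this to all three sides shows that $o_\Delta\in\Delta$.

The piecewise affine interpolant of the values $|p_i|^2+\omega_i$ has gradient $2o_\Delta$ on $\Delta$. It is therefore convex across every edge, and hence convex. Consequently the region where $\pi_i$ is minimal is the convex polygon whose vertices are the points $o_\Delta$ with $p_i\in\Delta$. Each side of this polygon crosses the corresponding edge of the triangulation perpendicularly and stays in the two adjacent triangles. Thus the polygon lies in the union of the triangles at $p_i$. It follows that every point of the prism over $\Delta$ has a nearest site on one of its own three columns.

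These three columns lie in a translate of a lattice $L_\Delta$ of covolume $2\tau|\Delta|$. The prism $\Delta\times[0,\tau]$ and its reflection through the midpoint of two of its sites on different columns form a fundamental domain of $L_\Delta$. Hence
\[
 \int_{\Delta\times[0,\tau]}\dist(x,X)^2\,dx\geq\tau|\Delta|\,\E(L_\Delta)
 \geq\frac{19}{128}\,\tau|\Delta|\,\bigl(4\tau|\Delta|\bigr)^{2/3}.
\]
A triangulated torus has twice as many triangles as vertices, so the mean of $2\tau|\Delta|$ is $1/\varrho$. Jensen's inequality again gives \eqref{eq:gersho}.
\end{proof}

\appendix
\section{Polynomial estimates}\label{app}

We prove Lemmas~\ref{lem:shape} and~\ref{lem:corners}. All terminating decimals below are exact rational numbers.

\begin{lemma}[Six cubics]\label{lem:cubics}
For each row of the table, $R(\nu)=R_0+R_1\nu+R_2\nu^2+R_3\nu^3$ satisfies $R(\nu)>D\nu^{1/3}$ on $(0,\frac43]$.
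\[
\begin{array}{c|cccc|c|rrrr}
 &R_0&R_1&R_2&R_3&D&c_0&c_1&c_2&c_3\\ \hline
 1&0.8423&1.0833&-0.3334&0.0416&1.6184&154&-18&-288&583\\
 2&0.8721&1.0083&-0.3139&0.0555&1.6184&36&-75&324&444\\
 3&0.8541&1&-0.23&0.01&1.6184&157&-305&-202&899\\
 4&0.8836&0.998&-0.2605&0.0138&1.6184&165&211&-393&861\\
 5&1&1&-0.2107&0.0078&1.7813&158&-82&106&1022\\
 6&1.2083&1&-0.1613&0.0052&2.0391&131&-133&809&1207
\end{array}
\]
\end{lemma}

\begin{proof}
Put $z=1-\nu\in[-\frac13,1)$. The fourth derivative of $\nu^{1/3}$ is negative, so
\[
 \nu^{1/3}\leq\Theta:=1-\frac z3-\frac{z^2}9-\frac{5z^3}{81}.
\]
The last four columns are the coefficients of $10^4(R-D\Theta)$ in powers of $z$, rounded to the nearest integer. The total rounding error is at most $2$. Each cubic $c_0+c_1z+c_2z^2+c_3z^3$ exceeds $15$ on $[-\frac13,1]$, as one sees from its endpoints and its local minimum, if any. The smallest value, slightly above $19$, occurs in row~4 at $z=-\frac13$.
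\end{proof}

The three values of $D$ exceed $\frac{57}{32}y^{1/3}$ for $y=\frac34,1,\frac32$, respectively.

For $\frac13\leq e\leq\frac12$ we have $0\leq\omega\leq1$, and we use three bounds affine in $\omega$:
\begin{equation}\label{eq:chords}
 \begin{gathered}
 \varphi+\frac{3e-1}4\leq\frac7{16}+\frac{67}{432}\,\omega,\qquad
 e^2\bar e^4\geq\frac1{64}+0.006\,\omega,\\
 e^2\bar e^2\leq0.066-0.013\,\omega .
 \end{gathered}
\end{equation}
The first two follow from the endpoint values, because
\[
 \varphi''=12\bar e(3e-1)\geq0,\qquad (e^2\bar e^4)''=2\bar e^2(1-10e+15e^2)<0 .
\]
The third follows from $e^2\bar e^2=(9-\omega^2)^2/1296\leq\frac1{16}-0.013\,\omega^2$ and $\omega^2\geq\omega-\frac14$. By \eqref{eq:shape}, in this range
\begin{equation}\label{eq:upperW}
 \begin{aligned}
 16\nu(W+\epsilon)&\leq1+\Bigl(\frac7{16}+\frac{67}{432}\,\omega\Bigr)\nu^2-\Bigl(\frac1{32}+0.012\,\omega\Bigr)\nu^3\\
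 &\leq Y:=1+\frac{16}{27}\nu^2-\frac{\nu^3}{32}.
 \end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
(a) For $e\leq\frac13$ we have $\nu^2\varphi\leq\bar e(1+3e)/(1+e)^2\leq1$, so $16\nu W\leq2$. For $e>\frac13$, use \eqref{eq:upperW} and $\nu\leq\frac43$.

Next, $\varphi\geq\bar e^2\geq1-2e$. Hence
\[
 16\nu\bigl(W-\psi(d_1)\bigr)-4n\kappa\geq1+(1-2e)\nu(\nu-1)-\tfrac18\nu^3(1-e^2)^4 .
\]
We must show that this is at least $\frac{19}{24}\nu^{1/3}$. For $\nu\geq1$ it is at least $\frac78>\frac{19}{24}(\frac43)^{1/3}$. For $\nu\leq1$ it is at least $1-\nu+\frac78\nu^2$. This exceeds $\frac{19}{72}(2+\nu)\geq\frac{19}{24}\nu^{1/3}$, since $63\nu^2-91\nu+34$ has negative discriminant.

(b) The inequalities $\nu(1-e^2)\leq1$ and $1+4e+e^2\leq(1+e)(1+3e)$ give $n\psi'(d_1)\leq\nu\varphi/8$. Moreover $\varphi<2-4e$ on $[0,\frac13]$, since $\varphi'=-12e\bar e^2>-4$ and $\varphi(\frac13)=\frac{16}{27}<\frac23$.

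(c) Convexity gives $\bar e^4\geq\frac{16}{81}\omega$, and $1+4e+e^2\geq\frac{22}9$. Thus $n\psi'(d_1)\geq\frac{44}{729}\omega\nu^2\geq0.06\,\omega\nu^2$. The other inequality follows from $\nu\leq\frac43$.

(d) The left side is at least
\[
 G(y)=\frac y4+1+\nu-\frac{\nu^2}{16}-\frac Y{4y}.
\]
The arithmetic--geometric mean inequality gives
\[
 Y\geq5\cdot\tfrac15+0.55\,\nu^2\geq6\,(0.55/5^5)^{1/6}\nu^{1/3}>1.4\,\nu^{1/3}.
\]
Hence $9Y/4>C(3/2)^{4/3}$, and $G(y)-Cy^{1/3}$ is concave on $[1,\frac32]$. It is positive at both endpoints, because $G(1)$ and $G(\frac32)$ dominate rows 5 and 6 of Lemma~\ref{lem:cubics}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corners}]
By \eqref{eq:B},
\begin{align*}
 B(1,\tfrac34)&=\tfrac3{16}+12n\av f+\tfrac13K-\tfrac43Z,\\
 B(\tfrac34,\tfrac34)&=\tfrac{21}{64}+12n\av f+\tfrac13K+\tfrac49J-\tfrac{16}9Z .
\end{align*}

Suppose that $e\leq\frac13$, so that $\nu\leq\frac98$ and $\lambda=1$. Substituting \eqref{eq:shape} gives
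\begin{align*}
 B(1,\tfrac34)&=\frac{41}{48}+\frac{13-2e}{12}\nu
 -\Bigl(\frac13-e^2+\frac{2e^3}3\Bigr)\nu^2+\frac{(1-e^2)^4}{24}\nu^3,\\
 B(\tfrac34,\tfrac34)&=\frac{509}{576}+\frac{13-2e}{12}\nu
 -\Bigl(\frac7{18}-\frac{7e^2}6+\frac{2e^3}3+\frac{e^4}6-\frac{e^6}{18}\Bigr)\nu^2
 +\frac{(1-e^2)^4}{18}\nu^3 .
\end{align*}
Put $u=e\nu$ and use $(1-e^2)^4\geq1-4e^2$. The two expressions exceed their values at $e=0$ by at least
\[
 0.59u^2-\frac u6\geq-0.0118,\qquad
 0.675u^2-\frac u6\geq-0.01158+0.075(\nu^2-\nu),
\]
respectively. In the second bound we used $u^2\geq\nu^2-\nu$. Thus they dominate rows 1 and 2.

Suppose that $e>\frac13$. Then $J=0.06\,\omega\nu^2$ and $4Z\leq16\nu(W+\epsilon)$. Equations \eqref{eq:chords} and \eqref{eq:upperW} give
\begin{align*}
 B(1,\tfrac34)&\geq\frac{41}{48}+\nu-0.2119\,\nu^2+\frac{\nu^3}{96}
 +\omega\nu\Bigl(\frac1{36}-0.0387\,\nu\Bigr),\\
 B(\tfrac34,\tfrac34)&\geq\frac{509}{576}+\nu-0.2605\,\nu^2+\frac{\nu^3}{72}
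 +\omega\nu\Bigl(\frac1{36}-0.0293\,\nu+0.0053\,\nu^2\Bigr).
\end{align*}
For $\nu\leq\frac43$, the last term is at least $-0.018\,\nu^2$ in the first line and at least $-0.002\,\nu$ in the second. Thus the two expressions dominate rows 3 and 4, and Lemma~\ref{lem:cubics} completes the proof.
\end{proof}

\end{document}
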